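\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ent}{\mathsf{H}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Partial MDS Codes with Optimal Repair Bandwidth\\ for Any Failed Nodes and Any Helper Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
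\maketitle

\begin{abstract}
A partial MDS (PMDS) code, also called a maximally recoverable locally repairable code, stores data on $\mu$ groups of $r$ nodes.
Each group has $a$ local parities, there are $h$ global parities, and the code corrects every erasure pattern that this layout allows.
Previous bandwidth-efficient PMDS codes repair a node either inside its own group, or inside an MDS code obtained by deleting $a$ nodes from each group.
Both approaches leave some of the parities unused.

In this paper, we determine the minimum repair bandwidth of PMDS codes for every set of failed nodes and every set of helper nodes, provided that $r\ge a+h+f$, where $f$ is the largest number of nodes to be repaired in one group.
This covers all single-node repairs when $r>a+h$, and all repairs when $r\ge 2(a+h)$.
The lower bound holds for nonlinear codes, and one explicit linear code attains it exactly for all repair patterns simultaneously.
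The code is defined over the same field as a scalar PMDS code, and in characteristic two its sub-packetization is $2^{O(\mu r(a+h))}$.
For two groups of seven nodes with $a=1$ and $h=2$, a node is repaired by downloading $32/9$ node sizes, whereas optimal local repair needs $6$.
The main tool is a parity check matrix over a truncated polynomial ring whose code is unchanged, up to a change of basis in each node, by a large class of nilpotent perturbations.
It allows us to design a different perturbation for each repair pattern without ever having to make them compatible.
\end{abstract}

\section{Introduction}\label{sect:intro}

Large storage systems protect data at two levels.
Local parities handle the common case of a few failures in a small group of nodes, and global parities handle the remaining cases.
PMDS codes \cite{BHH13,GHJY14} have the best failure tolerance among all codes with such a layout; see \cite{BG26} for a survey.
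A second measure of efficiency is the \emph{repair bandwidth}, the amount of data downloaded to rebuild failed nodes.
For MDS codes it is well understood: the cut-set bound of Dimakis \emph{et al.}~\cite{Dimakis10}, and its extension to several failures \cite{CJMRS13}, are attained by minimum storage regenerating (MSR) codes.
Ye and Barg \cite{YB17} constructed a single MDS code that attains these bounds for all sets of failed nodes and helper nodes.
We study the same question for PMDS codes.

Let $\mu\ge2$, $r>a\ge1$ and $h\ge1$, and put $n=\mu r$ and $k=\mu(r-a)-h\ge1$.
We write $[m]=\{0,1,\dots,m-1\}$ and $z^+=\max\{z,0\}$.
The nodes $C_0,\dots,C_{n-1}\in\Fq^{\ell}$ are divided into $\mu$ groups of size $r$, and $\ell$ is called the sub-packetization.
For a set $\cE$ of nodes, $\cE_g$ denotes its part in group $g\in[\mu]$.
A code with $q^{k\ell}$ codewords, not necessarily linear, is a $(\mu,r,a,h;\ell)$ \emph{PMDS code} if any $r-a$ nodes of a group determine the whole group, and the erasure of $\cE$ is correctable whenever
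\begin{equation}\label{eq:correctable}
\sum_{g\in[\mu]}(|\cE_g|-a)^+\le h.
\end{equation}

A \emph{repair pattern} $(\cF,\cH)$ consists of a set $\cF$ of failed nodes and a disjoint set $\cH$ of helper nodes that determines them.
The remaining nodes form the set $\cU$ of unavailable nodes.
Each helper sends a function of its own content to a repair center, which must output the contents of all nodes in $\cF$.
The repair bandwidth is the total number of $\Fq$-symbols sent.

\subsection{Previous results on the repair of PMDS codes}

Codes whose local codes are regenerating codes were introduced in \cite{KPLK14,RKSV14}.
A PMDS code is \emph{locally MSR} if its restriction to each group is an MSR code.
Such codes were obtained from Gabidulin codes in \cite{RKSV14} and over smaller fields by Holzbaur \emph{et al.}~\cite{HPYW21}.
Li \emph{et al.}~\cite{LTHHBZ23} gave constructions with small sub-packetization and near-optimal local repair.
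In all these repair schemes, the helpers belong to the group of the failed node.

For failures beyond the capability of the local code, Holzbaur \emph{et al.}~\cite{HPYW21} introduced \emph{globally MSR} PMDS codes.
Deleting $a$ nodes from each group of a PMDS code leaves an MDS code with $h$ parities, and they require this code to be MSR.
The deleted nodes do not take part in the repair, even when they are available.
Gligoroski \emph{et al.}~\cite{GKJS17} observed, for a different family of locally repairable codes, that it can be useful to choose between local repair and repair with global parities.

The optimality in these works is relative to an MDS code obtained by puncturing the PMDS code.
This leaves the following questions about the PMDS code itself.

\begin{openproblem}\label{op:value}
Determine the minimum repair bandwidth of PMDS codes for a given repair pattern $(\cF,\cH)$.
\end{openproblem}

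\begin{openproblem}\label{op:universal}
Construct one PMDS code that attains this minimum for all repair patterns.
\end{openproblem}

As far as we know, the first question was open even for one failed node with all other nodes available.
Table~\ref{tab:cmp} compares the known schemes with the optimum in two basic cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|}
\hline
Codes & One erasure & $a+1$ erasures in one group\\
\hline\hline
Locally MSR \cite{RKSV14,HPYW21} & $\frac{r-1}{a}$ & not applicable\\
\hline
Globally MSR \cite{HPYW21} & $\frac{\mu(r-a)-1}{h}$ & $\frac{\mu(r-a)-1}{h}$\\
\hline
Section~\ref{sect:code} (optimal) & $\min\left\{\frac{r-1}{a},\ \frac{r-1}{a+h}+\frac{(\mu-1)rh}{(a+h)^2}\right\}$ & $\frac{r-a-1}{h}+\frac{(\mu-1)r}{a+h}$\\
\hline
\end{tabular}
\caption{Bandwidth, in units of $\ell$, for repairing one erased node when every surviving node may help and $r>a+h$.
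For $(\mu,r,a,h)=(2,7,1,2)$, the first column of values reads $6,\ 11/2,\ 32/9$, and the second reads $11/2,\ 29/6$.}
\label{tab:cmp}
\end{table}

\subsection{Our contribution and key technique}

Given a repair pattern, let $f_g=|\cF_g|$, $d_g=|\cH_g|$ and $u_g=|\cU_g|$, and define
\begin{equation}\label{eq:effective}
s_g=(a-u_g)^+,\qquad x=\sum_{g\in[\mu]}(u_g-a)^+,\qquad h'=(h-x)^+.
\end{equation}
Here $s_g$ and $h'$ count the local and global parity checks that remain after the unavailable nodes are eliminated.
Let $\cR$ be the set of all $\beta\in[0,1]^\mu$ such that
\begin{equation}\label{eq:region}
(s_g+h')\beta_g\ \ge\ f_g+\sum_{j\ne g}(f_j-s_j\beta_j)^+\qquad\text{for all }g\in[\mu],
\end{equation}
and let
\[
\Gamma(\cF,\cH)=\min_{\beta\in\cR}\ \sum_{g\in[\mu]}d_g\beta_g .
\]
This is the value of a linear program.
We also put
\begin{equation}\label{eq:L}
D_0=\lcm(1,\dots,\mu a+h),\qquad D=D_0^4,\qquad L=D\cdot\lcm(1,\dots,a+h)^{\mu}.
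\end{equation}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] If $r\ge a+h+\max_g f_g$, then every $(\mu,r,a,h;\ell)$ PMDS code has repair bandwidth at least $\Gamma(\cF,\cH)\,\ell$ for the pattern $(\cF,\cH)$.
\item[(ii)] From any scalar linear PMDS code over a field $\Fq$ of characteristic $p$, one obtains an explicit linear $(\mu,r,a,h;\ell)$ PMDS code over $\Fq$ with $\ell=Lp^{n(a+h)}$ that repairs every pattern $(\cF,\cH)$ with bandwidth at most $\Gamma(\cF,\cH)\,\ell$.
\end{itemize}
\end{theorem}

Every repair pattern has $f_g\le a+h$.
Thus the theorem settles Open Problems~\ref{op:value} and~\ref{op:universal} completely when $r\ge2(a+h)$, and for single-node repair when $r>a+h$.
These conditions hold in the usual practical regime of a few large groups and few parities, which includes the parameters $(2,7,1,2)$; see \cite{BG26}.
For smaller groups part (ii) still holds, but we do not determine the optimum.
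Our helpers send linear combinations of their symbols, and we make no claim about optimal access.

\begin{corollary}\label{cor:single}
Let $r>a+h$, and let $\cF$ be a single node in group $0$.
The minimum repair bandwidth, in units of $\ell$, is
\[
\min\left\{\frac{d_0}{s_0},\ \ \frac{d_0}{s_0+h'}+\frac{h'}{s_0+h'}\sum_{g\ne0}\frac{d_g}{s_g+h'}\right\},
\]
where the first term is omitted if $s_0=0$ and the second if $h'=0$.
\end{corollary}
\begin{proof}
The constraints \eqref{eq:region} become $(s_0+h')\beta_0\ge1$ and $(s_g+h')\beta_g\ge(1-s_0\beta_0)^+$ for $g\neq0$.
For given $\beta_0$, the least cost is affine in $\beta_0$ while $s_0\beta_0\le1$, and nondecreasing afterwards.
So the minimum is attained at $\beta_0=1/(s_0+h')$ or at $\beta_0=1/s_0$.
\end{proof}

Let us outline the construction.
For one fixed pattern, we reach the bound by piggybacking \cite{RSR17}: we take several instances of a PMDS code and add symbols of some instances to the parity checks of others.
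Piggybacks of one kind let the failed nodes share the global checks.
Those of a second kind let a group use its spare local checks to compress its contribution to the global checks.
We place the piggybacks on separate tensor factors, in the way that the local gadgets of MSR codes are placed on separate digits in \cite{YB17,LWHY23}.

The difficulty is that the piggybacks depend on the pattern.
The global checks that survive are determined by the unavailable nodes in \emph{all} groups, and a piggyback designed for one pattern need not respect the repair scheme of another.
We avoid this problem by not putting any of these piggybacks into the code.
Instead, we add an independent variable $z$ with $z^p=0$ to every permitted entry of a scalar parity check matrix.
In characteristic $p$, we have $(z+\Delta)^p=0$ whenever $\Delta$ commutes with $z$ and $\Delta^p=0$.
Hence the substitution $z\mapsto z+\Delta$ is a change of basis, and it turns our code into any piggybacked version of itself.
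The helpers simply apply the change of basis that suits the current pattern.
Such substitutions in truncated polynomial rings are classical in algebra \cite{Jacobson43}.

Section~\ref{sect:prelim} collects notation and four lemmas.
Section~\ref{sect:lower} proves the lower bound.
Section~\ref{sect:code} gives the construction, its PMDS property, the repair scheme and an example.

\section{Preliminaries}\label{sect:prelim}

Let $C$ be a uniformly random codeword of a PMDS code, and let $\ent$ denote entropy in units of $\ell\log q$.
The first lemma is standard; a proof is included in Appendix~\ref{app:entropy}.

\begin{lemma}\label{lem:entropy}
For every set $\cE$ of nodes,
\[
\ent(C_{[n]\setminus\cE})=k-\Big(\sum_{g\in[\mu]}(|\cE_g|-a)^+-h\Big)^+ .
\]
\end{lemma}

For all $b\ge0$ we have
\begin{equation}\label{eq:split}
(u_g+b-a)^+=(u_g-a)^++(b-s_g)^+ .
\end{equation}
Applying Lemma~\ref{lem:entropy} to $\cU$ and to $\cU\cup\cF$, we see that $\cH$ determines $\cF$ if and only if
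\begin{equation}\label{eq:admissible}
\sum_{g\in[\mu]}(f_g-s_g)^+\le h'.
\end{equation}
In that case $(1,\dots,1)\in\cR$, so $\Gamma(\cF,\cH)$ is well defined.

For $\beta\in\cR$, put
\[
w_g=(f_g-s_g\beta_g)^+,\qquad w=\sum_{g\in[\mu]}w_g .
\]
The $g$th constraint in \eqref{eq:region} can then be written as
\begin{equation}\label{eq:cases}
h'\beta_g\ge w\quad\text{if }f_g\ge s_g\beta_g,
\qquad\qquad
(s_g+h')\beta_g\ge f_g+w\quad\text{if }f_g\le s_g\beta_g .
\end{equation}
If $w>0$, then the first case occurs for some $g$, so $w\le h'$.
We may therefore define $\tau\in[0,1]$ by $w=h'\tau$, with $\tau=0$ when $h'=0$.
The next lemma is used only to bound the sub-packetization, and is proved in Appendix~\ref{app:vertex}.

\begin{lemma}\label{lem:vertex}
The minimum defining $\Gamma(\cF,\cH)$ is attained at a point $\beta$ for which $D_0^3\tau$ and all $D_0^3\beta_g$ are integers.
\end{lemma}

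By a \emph{local algebra} we mean a finite-dimensional commutative algebra $\cS=\Fq\oplus\mathfrak m$, where $\mathfrak m$ is a nilpotent ideal.
The reduction of a matrix $E$ over $\cS$ modulo $\mathfrak m$ is denoted by $\bar E$.

\begin{lemma}\label{lem:local}
If $\bar E$ has independent columns, then $E$ has a left inverse over $\cS$.
If $\bar E$ has independent rows, then $E$ has a right inverse.
\end{lemma}
\begin{proof}
Let $G$ be a left inverse of $\bar E$ over $\Fq$.
Then $GE-I$ has entries in $\mathfrak m$ and is nilpotent, so $GE$ is invertible.
The second claim follows by transposition.
\end{proof}

A \emph{slot} is a vector space over $\Fq$ with a basis whose indices are divided into \emph{top} and \emph{bottom} indices.
For a top index $j$ and a bottom index $b$, the operator $\epsilon_{j,b}$ sends the $b$th basis vector to the $j$th one and kills all other basis vectors.
In coordinates, $\epsilon_{j,b}c$ has the entry $c(b)$ at index $j$ and zeros elsewhere.
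Linear combinations of these operators are called \emph{shifts}.
The product of two shifts of the same slot is zero.

The next lemma is our basic piggyback.
Its proof is in Appendix~\ref{app:piggy}.

\begin{lemma}\label{lem:piggy}
Let $0\le f\le s$ and $t\ge0$ with $f+t\geq1$.
Let $E$ be an $s\times f$ matrix over a local algebra $\cS$ such that $\bar E$ has independent columns, and let $M$ be a slot with $f+t$ top indices and $s-f$ bottom indices.
There are matrices $Y$ and $X$ of shifts of $M$, of sizes $s\times f$ and $s\times t$, with the following property.
For every $\cS$-module $V$, any vectors $c\in(V\otimes M)^f$ and $y\in(V\otimes M)^t$ are determined by the top coordinates of $y$ and the top coordinates of $(E+Y)c+Xy$.
\end{lemma}

All tensor products are over $\Fq$.
For a tensor product $M$ of slots, let $\fn$ be the span of all nonempty products of shifts, each acting on its own factor.
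Then $\fn$ is a commutative nilpotent algebra of operators on $M$.
It is spanned by elements of square zero.
Since taking $p$th powers is additive in a commutative algebra of characteristic $p$, we have
\begin{equation}\label{eq:frob}
\Delta^p=0\qquad\text{for all }\Delta\in\cS\otimes\fn
\end{equation}
and every local algebra $\cS$.

\section{Lower bound on the repair bandwidth}\label{sect:lower}

We prove Theorem~\ref{thm:main}(i) by a cut-set argument.
First we check that
\begin{equation}\label{eq:enough}
d_g\ge s_g+h'\qquad\text{for all }g .
\end{equation}
By assumption, $d_g=r-u_g-f_g\ge a+h-u_g$.
If $h'>0$, then $s_g+h'\le(a-u_g)^++h-(u_g-a)^+=a+h-u_g$.
If $h'=0$, then either $s_g=0$ or $s_g=a-u_g\le d_g$.
This proves \eqref{eq:enough}.

Fix a repair scheme, and let $W_i$ be the message of helper $i$.
Let $\beta_g$ be the average of $\ent(W_i)$ over $i\in\cH_g$, with $\beta_g=0$ if $d_g=0$.
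Then $\beta\in[0,1]^\mu$, and the bandwidth is at least $\ell\sum_gd_g\beta_g$.
It suffices to show that $\beta\in\cR$.

For any $\cB\subseteq\cH$, the failed nodes are determined by $C_{\cH\setminus\cB}$ and the messages from $\cB$.
Hence
\begin{equation}\label{eq:cut}
\sum_{i\in\cB}\ent(W_i)\ \ge\ \ent(C_{\cF}\mid C_{\cH\setminus\cB}).
\end{equation}
Fix $g$, and let $J=\{j\ne g:f_j>s_j\beta_j\}$.
Let $\cB$ consist of $s_g+h'$ helpers from group $g$ and $s_j$ helpers from each group $j\in J$, which is possible by \eqref{eq:enough}.
By \eqref{eq:split}, the sum $\sum_j(|\cE_j|-a)^+$ equals $x+h'\ge h$ for $\cE=\cU\cup\cB$.
It increases by at least $f_g+\sum_{j\in J}f_j$ when $\cF$ is added to $\cE$.
By Lemma~\ref{lem:entropy}, the right-hand side of \eqref{eq:cut} is therefore at least $f_g+\sum_{j\in J}f_j$.
Averaging over all choices of $\cB$ gives
\[
(s_g+h')\beta_g+\sum_{j\in J}s_j\beta_j\ \ge\ f_g+\sum_{j\in J}f_j ,
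\]
which is \eqref{eq:region}.

\section{PMDS code with optimal repair for all patterns}\label{sect:code}

\subsection{Construction}

A scalar linear PMDS code has a $(\mu a+h)\times n$ parity check matrix $\bH_0$ of the following form.
Each group has $a$ \emph{local rows}, which are zero outside the group, and there are $h$ \emph{global rows}.
Any $a$ columns of a group are independent on the local rows of that group, and the columns indexed by any set satisfying \eqref{eq:correctable} are independent.
For every prime power $q_0\ge\max\{\mu+1,r\}$, an explicit such matrix exists over the field of size $q=q_0^{\min\{h,r-a\}}$ \cite{GG22}; see also \cite{CMST22}.
In particular, we may take $p=2$.

Let $\Omega$ be the set of positions that this form allows to be nonzero, so that $|\Omega|=n(a+h)$.
Define the local algebra
\[
\cA=\Fq[z_\nu:\nu\in\Omega]\,/\,(z_\nu^p:\nu\in\Omega),\qquad \dim_{\Fq}\cA=p^{n(a+h)},
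\]
and the matrix $\bH$ over $\cA$ with entries
\[
\bH(\nu)=\begin{cases}\bH_0(\nu)+z_\nu&\text{if }\nu\in\Omega,\\ 0&\text{otherwise.}\end{cases}
\]
With $L$ as in \eqref{eq:L}, our code is
\begin{equation}\label{eq:code}
\cC=\{(C_0,\dots,C_{n-1})\in(\cA^L)^n:\ \bH\,(C_0,\dots,C_{n-1})^T=0\}.
\end{equation}
It is an $\Fq$-linear array code with $\ell=Lp^{n(a+h)}$.
Since $\lcm(1,\dots,m)=2^{O(m)}$, we have $\ell=2^{O(n(a+h))}$ for $p=2$.

\subsection{PMDS property}

The reduction of $\bH$ is $\bH_0$.
By Lemma~\ref{lem:local}, $\bH$ has a right inverse, so $\cC$ has dimension $k\ell$ over $\Fq$.
By the same lemma, any $a$ columns of a group have a left inverse on the local rows of that group, and the columns indexed by any set satisfying \eqref{eq:correctable} have a left inverse.
Hence $\cC$ is a PMDS code.

\subsection{Reduction from all repair patterns to a single pattern}

Let $M$ be a tensor product of slots, with operator algebra $\fn$.
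A \emph{perturbation} is a matrix $\Delta$ of the same size as $\bH$ whose entries lie in $\cA\otimes\fn$ and vanish outside $\Omega$.
It defines the code
\[
\cC(M,\Delta)=\{c\in(\cA\otimes M)^n:\ (\bH+\Delta)c=0\}.
\]

\begin{lemma}\label{lem:rigid}
For every perturbation $\Delta$, there is an $\Fq$-linear bijection $\Theta$ of $\cA\otimes M$ such that
\[
(c_0,\dots,c_{n-1})\in\cC(M,0)\quad\Longleftrightarrow\quad(\Theta c_0,\dots,\Theta c_{n-1})\in\cC(M,\Delta).
\]
\end{lemma}
\begin{proof}
The operators $z'_\nu=z_\nu+\Delta(\nu)$, $\nu\in\Omega$, on $\cA\otimes M$ commute with each other.
By \eqref{eq:frob}, they satisfy $(z'_\nu)^p=z_\nu^p+\Delta(\nu)^p=0$.
Thus the operator $\varphi(z')$ is well defined for every $\varphi\in\cA$.
Define
\[
\Theta(\varphi\otimes m)=\varphi(z')\,(1\otimes m),\qquad \varphi\in\cA,\ m\in M.
\]
Then $\Theta z_\nu=z'_\nu\Theta$, and so $\Theta\,\bH(\nu)=(\bH(\nu)+\Delta(\nu))\,\Theta$ for every position $\nu$.

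Moreover, $\varphi(z')-\varphi(z)\in\cA\otimes\fn$.
Hence $\Theta-I$ maps $\cA\otimes\fn^jM$ into $\cA\otimes\fn^{j+1}M$ for all $j\ge0$, where $\fn^0M=M$.
It follows that $\Theta-I$ is nilpotent and $\Theta$ is bijective.
Applying $\Theta$ to each parity check equation proves the claim.
\end{proof}

If $\dim M$ divides $L$, then $\cC$ is a direct sum of copies of $\cC(M,0)$.
In each copy, the helpers can apply $\Theta$ to their contents and run a repair scheme for $\cC(M,\Delta)$, after which the repair center applies $\Theta^{-1}$.
To prove Theorem~\ref{thm:main}(ii), it is therefore enough to find, \emph{for each pattern separately}, a pair $(M,\Delta)$ with $\dim M\mid L$ such that $\cC(M,\Delta)$ repairs this pattern within the required bandwidth.

\subsection{Repair scheme}\label{sect:repair}

Fix a pattern $(\cF,\cH)$ and a point $\beta$ as in Lemma~\ref{lem:vertex}, together with $w_g$, $w$ and $\tau$.
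Each helper in group $g$ will send at most a fraction $\beta_g$ of its content.

\medskip\noindent{\bf Eliminating the unavailable nodes.}
We allow three kinds of invertible row operations over $\cA$: those among the local rows of one group, those among the global rows, and the addition of multiples of local rows to global rows.
These operations and their inverses do not change the code, and they map perturbations to perturbations.
So we may apply them to $\bH$ before choosing $\Delta$.
The next lemma is proved in Appendix~\ref{app:eliminate}.

\begin{lemma}\label{lem:eliminate}
After such operations, there are $s_g$ local rows in each group $g$ and $h'$ global rows that vanish on $\cU$.
Call them the \emph{retained} rows.
For a node $i\notin\cU$ in group $g$, let $A_i\in\cA^{s_g}$ and $B_i\in\cA^{h'}$ be its entries in the retained local and global rows, and let $\eta_i$ be its entire column on the retained rows.
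Then:
\begin{itemize}
\item[(i)] in group $g$, any set of at most $s_g$ of the vectors $\bar A_i$ is independent;
\item[(ii)] if $h'>0$, the vectors $\bar\eta_e$, $e\in\cF$, are independent.
\end{itemize}
\end{lemma}

We use only the retained rows, and we perturb them only on $\cF\cup\cH$.

\medskip\noindent{\bf The slots and the downloaded symbols.}
Let $M=M_*\otimes M_0\otimes\cdots\otimes M_{\mu-1}$.
The \emph{common slot} $M_*$ has index set $[D]$, top indices $T=[\tau D]$ and bottom indices $T^c=[D]\setminus T$.
For $j\in[D]$, we write $c_i(j)\in\cA\otimes M_0\otimes\cdots\otimes M_{\mu-1}$ for the $j$th component of node $i$.
For each group we now choose a \emph{private slot} $M_g$, two disjoint sets $T_g,Z_g\subseteq[D]$, a subset $\cF'_g\subseteq\cF_g$, and a set $\Pi_g\subseteq\cF_g\times T^c$.
There are two types of groups.

\begin{itemize}
\item {\bf Type I: $\beta_g\ge\tau$.}
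Let $m_g=\min\{f_g,s_g\}$, and choose $\cF'_g\subseteq\cF_g$ of size $m_g$.
Put
\[
\psi_g=\min\Big\{1-\tau,\ \frac{(\beta_g-\tau)s_g}{m_g}\Big\}\ \text{ if }m_g>0,\qquad \psi_g=0\ \text{ if }m_g=0 .
\]
Take $T_g=T$, a set $Z_g\subseteq T^c$ of size $\psi_gD$, and $\Pi_g=(\cF_g\times T^c)\setminus(\cF'_g\times Z_g)$.
If $m_g>0$, let $M_g$ and $Y_g$ be given by Lemma~\ref{lem:piggy} with $E=(A_e)_{e\in\cF'_g}$ and $t=0$.
Otherwise, let $M_g=\Fq$.

\item {\bf Type II: $\beta_g<\tau$.}
Here $h'>0$, and \eqref{eq:cases} gives $(f_g+h'\tau)/(s_g+h')\le\beta_g<\tau$.
Hence $f_g<s_g\tau\le s_g$.
Put
\[
\phi_g=\frac{s_g\tau-f_g}{s_g-f_g}\in(0,\tau].
\]
Take a set $Z_g\subseteq T$ of size $\phi_gD$, and let $T_g=T\setminus Z_g$, $\cF'_g=\cF_g$ and $\Pi_g=\cF_g\times T^c$.
Let $M_g$, $Y_g$ and $X_g$ be given by Lemma~\ref{lem:piggy} with $E=(A_e)_{e\in\cF_g}$ and $t=h'$.
\end{itemize}

The numbers $\tau D$, $\psi_gD$ and $\phi_gD$ are integers by Lemma~\ref{lem:vertex}.
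Lemma~\ref{lem:piggy} applies by Lemma~\ref{lem:eliminate}(i).
Each $\dim M_g$ is $1$, $s_g$ or $s_g+h'$, so $\dim M$ divides $L$.

A helper $i$ in group $g$ sends all of $c_i(j)$ for $j\in T_g$.
For $j\in Z_g$, it sends only those coordinates of $c_i(j)$ whose index in $M_g$ is a top index.
For Type I, the fraction sent is $\tau$ if $m_g=0$ and $\tau+\psi_gm_g/s_g$ otherwise, which is at most $\beta_g$.
For Type II, it is
\[
\tau-\phi_g+\phi_g\,\frac{f_g+h'}{s_g+h'}=\frac{f_g+h'\tau}{s_g+h'}\le\beta_g .
\]
So the total bandwidth is at most $\Gamma(\cF,\cH)$ times the node size.

\medskip\noindent{\bf The perturbation.}
The components $c_e(b)$ with $(e,b)\in\Pi=\bigcup_g\Pi_g$ will be piggybacked onto the checks at the top indices of the common slot.
The next lemma, proved in Appendix~\ref{app:room}, says that there is enough room for them.
Let $R=\sum_gs_g+h'$ be the number of retained rows.
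We view a vector $v\in(\Fq^R)^T$ as a family $(v(j))_{j\in T}$ of columns.

\begin{lemma}\label{lem:room}
There are vectors $v_{e,b}\in(\Fq^R)^T$, $(e,b)\in\Pi$, such that:
\begin{itemize}
\item[(i)] if $e$ is in group $g$, then each $v_{e,b}(j)$ is supported on the local rows of group $g$ and the global rows, and $v_{e,b}(j)=0$ for $j\in T\setminus T_g$;
\item[(ii)] the $\Fq$-linear map
\[
\Big((\xi_{e,j})_{e\in\cF,\,j\in T},\ (\zeta_{e,b})_{(e,b)\in\Pi}\Big)\ \longmapsto\
\Big(\sum_{e\in\cF}\bar\eta_e\,\xi_{e,j}+\sum_{(e,b)\in\Pi}v_{e,b}(j)\,\zeta_{e,b}\Big)_{j\in T}
\]
is injective.
\end{itemize}
\end{lemma}

We define $\Delta$ by making three additions to the retained rows.
\begin{itemize}
\item[(D1)] To the column of each $e\in\cF$, add $\sum_{b:(e,b)\in\Pi}\sum_{j\in T}v_{e,b}(j)\,\epsilon_{j,b}$, where $\epsilon_{j,b}$ acts on $M_*$.
\item[(D2)] In each group with $\cF_g'\neq\emptyset$, add $Y_g$ to the local rows on the columns $\cF'_g$.
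\item[(D3)] In each group of Type II, add $X_gB_i$ to the local rows on the column of each helper $i\in\cH_g$.
\end{itemize}
All added entries lie in $\cA\otimes\fn$ and occupy positions in $\Omega$, so $\Delta$ is a perturbation.
Only (D1) connects different indices of the common slot, and it affects only the checks at indices in $T$.

\medskip\noindent{\bf How to repair $\cF$.}
Let $c\in\cC(M,\Delta)$.
For each group and each $j\in[D]$, put
\[
y_g^{\rm loc}(j)=\sum_{i\in\cH_g}A_ic_i(j),\qquad y_g^{\rm glo}(j)=\sum_{i\in\cH_g}B_ic_i(j).
\]
At index $j$, the helpers of group $g$ contribute $y_g^{\rm glo}(j)$ to the global checks.
They contribute $y_g^{\rm loc}(j)+X_gy_g^{\rm glo}(j)$ to the local checks, where $X_g=0$ for Type I.
The entries of $A_i$ and $B_i$ lie in $\cA$ and do not act on the slots.
Hence the repair center knows $y_g^{\rm loc}(j)$ and $y_g^{\rm glo}(j)$ completely for $j\in T_g$, and it knows their top coordinates in $M_g$ for $j\in Z_g$.
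The repair has three steps.

\smallskip\emph{Step 1: find the contributions of all helpers at all indices $j\in T$.}
Only the case of a Type II group and $j\in Z_g$ needs an argument.
By Lemma~\ref{lem:room}(i), (D1) does not affect the local checks of group $g$ at this index.
With $E=(A_e)_{e\in\cF_g}$, these checks read
\[
(E+Y_g)\,c_{\cF_g}(j)+X_g\,y_g^{\rm glo}(j)=-y_g^{\rm loc}(j).
\]
The top coordinates of $y_g^{\rm loc}(j)$ and $y_g^{\rm glo}(j)$ are known.
By Lemma~\ref{lem:piggy}, they determine $c_{\cF_g}(j)$ and $y_g^{\rm glo}(j)$.
The equation then gives $y_g^{\rm loc}(j)$ as well.

\smallskip\emph{Step 2: recover $c_e(j)$ for $e\in\cF$, $j\in T$, and $c_e(b)$ for $(e,b)\in\Pi$.}
After Step 1, the retained checks give the value of
\[
\sum_{e\in\cF}\eta'_e\,c_e(j)+\sum_{(e,b)\in\Pi}v_{e,b}(j)\,c_e(b)\qquad\text{for every }j\in T,
\]
where $\eta'_e$ is the column $\eta_e$ after the addition (D2).
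This is a linear system over the local algebra generated by $\cA$ and the shifts of the private slots.
Its reduction is the injective map of Lemma~\ref{lem:room}(ii).
By Lemma~\ref{lem:local}, it determines all of its unknowns.

\smallskip\emph{Step 3: recover the remaining components.}
These are the $c_e(b)$ with $g$ of Type I, $e\in\cF'_g$ and $b\in Z_g\subseteq T^c$.
With $E=(A_e)_{e\in\cF'_g}$, the local checks of group $g$ at index $b$ read
\[
(E+Y_g)\,c_{\cF'_g}(b)=-y_g^{\rm loc}(b)-\sum_{e\in\cF_g\setminus\cF'_g}A_ec_e(b).
\]
The last sum is known from Step 2, and the top coordinates of $y_g^{\rm loc}(b)$ are known from the download.
Lemma~\ref{lem:piggy} with $t=0$ determines $c_{\cF'_g}(b)$.

\smallskip
All failed nodes have now been recovered.
Together with Lemma~\ref{lem:rigid}, this proves Theorem~\ref{thm:main}(ii).

\begin{remark}
When $s_g=0$ for all $g$, the point with $\beta_g=|\cF|/h'$ for all $g$ lies in $\cR$.
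When all failed nodes and helpers belong to one group $g$ and $r-a\ge h$, we have $h'=0$, and we may take $\beta_g=f_g/s_g$.
These are the cut-set values for the corresponding MDS codes.
So, for $r-a\geq h$, the code \eqref{eq:code} is both locally and globally MSR, for all numbers of failed nodes and helpers.
\end{remark}

\subsection{A toy example}

Let $(\mu,r,a,h)=(2,3,1,1)$ and $\Fq=\mathbb F_4=\{0,1,\omega,\omega^2\}$.
We take
\[
\bH=\begin{bmatrix}
A_0&A_1&A_2&0&0&0\\
0&0&0&A_3&A_4&A_5\\
B_0&B_1&B_2&B_3&B_4&B_5
\end{bmatrix},\qquad
\bH_0=\begin{bmatrix}
1&1&1&0&0&0\\
0&0&0&1&1&1\\
0&1&\omega&0&1&\omega
\end{bmatrix},
\]
where each $A_i$ and $B_i$ is the corresponding entry of $\bH_0$ plus its own variable of square zero.
Suppose that node $0$ fails and all other nodes are available.
Local repair costs two node sizes.
The optimum is $7/4$, attained at $\beta=(1/2,1/4)$.

For this pattern, two slots of dimension two are enough.
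Each has top index $0$ and bottom index $1$; call their shifts $\epsilon$ and $\delta$.
Each node has four components $c_i(u,v)\in\cA$ with $u,v\in[2]$, and
\[
\bH+\Delta=\begin{bmatrix}
A_0&A_1&A_2&0&0&0\\
0&0&0&A_3+\delta B_3&A_4+\delta B_4&A_5+\delta B_5\\
B_0+\epsilon&B_1&B_2&B_3&B_4&B_5
\end{bmatrix}.
\]
After applying $\Theta$, nodes $1,2$ send $c_i(0,0)$ and $c_i(0,1)$, and nodes $3,4,5$ send $c_i(0,0)$.
This is seven components in total.
The second check at $(0,0)$ is
\[
\sum_{i=3}^5A_ic_i(0,0)+\sum_{i=3}^5B_ic_i(0,1)=0 ,
\]
so the repair center knows $\sum_{i=3}^5B_ic_i(0,v)$ for both values of $v$.
The first check at $(0,v)$ gives $c_0(0,v)$, because $A_0$ is a unit.
The third check at $(0,v)$ is $c_0(1,v)+\sum_{i=0}^5B_ic_i(0,v)=0$, and it gives $c_0(1,v)$.

\appendix

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

Let $S=[n]\setminus\cE$, and put $\rho=\min\{k,\sum_g\min\{|S_g|,r-a\}\}$.
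Since $\min\{|S_g|,r-a\}=r-a-(|\cE_g|-a)^+$, the claim is that $\ent(C_S)=\rho$.
The inequality $\ent(C_S)\le\rho$ follows from the size of the code and from the fact that $r-a$ nodes determine a group.

For the reverse inequality, choose $S'\subseteq S$ of size $\rho$ with at most $r-a$ nodes in each group.
Extend it to a set $S''$ of size $k$ with the same property.
The complement of $S''$ satisfies \eqref{eq:correctable} with equality, so $C_{S''}$ determines the codeword.
As there are $q^{k\ell}$ codewords, $C_{S''}$ is uniformly distributed.
Thus $\ent(C_S)\ge\ent(C_{S'})=\rho$.

\section{Proof of Lemma~\ref{lem:vertex}}\label{app:vertex}

If $h'=0$, then $w=0$ on $\cR$.
An optimal point is given by $\beta_g=f_g/s_g$ for $f_g>0$ and $\beta_g=0$ otherwise, and the claim holds.

Let $h'\ge1$.
Take an optimal point $\beta^*$, and let $J=\{g:f_g>s_g\beta^*_g\}$.
Consider the polytope of all $(\beta,\tau)\in[0,1]^\mu\times\mathbb R$ that satisfy
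\begin{equation}\label{eq:balance}
h'\tau=\sum_{g\in J}(f_g-s_g\beta_g)
\end{equation}
and
\[
s_g\beta_g\le f_g,\quad \beta_g\ge\tau\qquad(g\in J),\qquad\qquad
s_g\beta_g\ge f_g,\quad \beta_g\ge\frac{f_g+h'\tau}{s_g+h'}\qquad(g\notin J).
\]
By \eqref{eq:cases}, its projection is contained in $\cR$ and contains $\beta^*$.
So it has an optimal vertex $(\beta,\tau)$.

A tight inequality involving $\beta_g$ is of one of two kinds.
The first kind is $\beta_g=c$ with $c\in\{0,1,f_g/s_g\}$, where the last value occurs only if $s_g>0$.
The second kind is $\beta_g=\tau$ for $g\in J$, or $\beta_g=(f_g+h'\tau)/(s_g+h')$ for $g\notin J$.
Call $g$ \emph{pinned} if it has a tight inequality.
For a pinned $g$ we have $D_0\beta_g\in\Z+\Z\tau$.
If moreover $g\in J$, then $s_g\beta_g$ is an integer or equals $s_g\tau$.

We claim that $D_0^2\tau\in\Z$.
If some $g$ has tight inequalities of both kinds, then $\tau=c$ or $h'\tau=c(s_g+h')-f_g$, and the claim follows.
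Otherwise, each $g$ contributes at most one independent equation.
A vertex needs $\mu+1$ independent equations, so every $g$ is pinned.
Then \eqref{eq:balance} gives $(h'+\sum_{g\in J'}s_g)\tau\in\Z$ for some $J'\subseteq J$.
The coefficient lies between $1$ and $\mu a+h$, so it divides $D_0$.

Finally, at most one $g$ is unpinned, and such a $g$ must lie in $J$ and have $s_g>0$.
Otherwise, we could move the unpinned coordinates in two opposite directions while keeping $\tau$ and \eqref{eq:balance} fixed.
For this $g$, equation \eqref{eq:balance} gives $s_g\beta_g\in\Z+\Z\tau$.
Hence $D_0^3\beta_g\in\Z$ for all $g$.

\section{Proof of Lemma~\ref{lem:piggy}}\label{app:piggy}

Choose $v_0,\dots,v_{s-f-1}\in\Fq^s$ that complete the columns of $\bar E$ to a basis.
Label the top indices of $M$ by $j\in[f+t]$ and, separately, the bottom indices by $b\in[s-f]$.
Let the $j$th column of the matrix $[Y\ \ X]$ be $\sum_bv_b\,\epsilon_{j,b}$.

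Write $(c,y)=(\sigma_0,\dots,\sigma_{f+t-1})$.
At the top index $j$, the vector $(E+Y)c+Xy$ equals
\[
E\,c(j)+\sum_{b\in[s-f]}v_b\,\sigma_j(b).
\]
The matrix $[E\ \ v_0\ \cdots\ v_{s-f-1}]$ is invertible by Lemma~\ref{lem:local}.
So this value determines $c(j)$ and all bottom coordinates of $\sigma_j$.
As $j$ runs over the top indices, we obtain the top coordinates of $c$ and the bottom coordinates of both $c$ and $y$.
The top coordinates of $y$ are given.

\section{Proof of Lemma~\ref{lem:eliminate}}\label{app:eliminate}

Gaussian elimination works over $\cA$ on any columns whose reductions are independent, because an element with nonzero reduction is a unit.

In each group, choose $\cU'_g\subseteq\cU_g$ of size $\min\{u_g,a\}$.
Use operations among the local rows to turn the local parts of these columns into distinct unit vectors.
The $s_g$ local rows that are not pivot rows vanish on $\cU$, and we retain them.
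Property (i) holds because any $a$ columns of the group are independent on the local rows of $\bH_0$.
If $h'=0$, we are done.

Suppose that $h'>0$, so that $x+h'=h$.
By \eqref{eq:split} and \eqref{eq:admissible}, the set $\cU\cup\cF$ satisfies \eqref{eq:correctable}, so its reduced columns are independent.
Add multiples of the pivot rows to the global rows to clear the columns in all the sets $\cU'_g$.
The other $x$ columns of $\cU$ belong to groups with $s_g=0$, in which every local row is a pivot row.
Hence their global parts have independent reductions.
Operations among the global rows now produce $h-x=h'$ global rows that vanish on $\cU$, and we retain these.

Exactly $|\cU|$ rows are not retained.
The reduced columns of $\cU$ are independent and supported on these rows, so they span all vectors supported there.
The independence of the reduced columns of $\cU\cup\cF$ then gives (ii).

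\section{Proof of Lemma~\ref{lem:room}}\label{app:room}

We first show that
\begin{equation}\label{eq:load}
|\Pi_g|+(f_g-s_g)|T_g|\le Dw_g\qquad\text{for all }g.
\end{equation}
For Type II, the left-hand side is $D\big(f_g(1-\tau)-(s_g-f_g)(\tau-\phi_g)\big)=0$.
For Type I, it is $D(f_g-m_g\psi_g-s_g\tau)$, and there are three cases.
\begin{itemize}
\item If $m_g=0$, then either $f_g=0$, or $s_g=0$ and $f_g=w_g$. In both cases \eqref{eq:load} holds.
\item If $m_g>0$ and $m_g\psi_g=(\beta_g-\tau)s_g$, the expression equals $D(f_g-s_g\beta_g)\le Dw_g$.
\item If $m_g>0$ and $\psi_g=1-\tau$, it equals $D(f_g-s_g)\tau\le0$ when $f_g\le s_g$, and $D(f_g-s_g)\le Dw_g$ when $f_g\ge s_g$.
\end{itemize}

If $\tau=0$, then $T$ is empty and $w=0$.
So $\Pi$ is empty by \eqref{eq:load}, and there is nothing to prove.
Let $\tau>0$, so that $h'>0$.

Let $K\subseteq\Fq^R$ be the span of the vectors $\bar\eta_e$, $e\in\cF$, which are independent by Lemma~\ref{lem:eliminate}(ii).
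Their parts on the local rows of group $g$ have rank $\min\{f_g,s_g\}$.
Let $K_g$ be a complement of the span of these parts among the vectors supported on those rows, so that $\dim K_g=(s_g-f_g)^+$.
The vectors of $K$ that are supported on the global rows form a space of dimension $\sum_g(f_g-s_g)^+$.
Let $K_*$ be a complement of this space among all vectors supported on the global rows.
Then
\[
\dim K_*=h'-\sum_g(f_g-s_g)^+,
\]
and the sum $K+K_0+\cdots+K_{\mu-1}+K_*$ is direct, as one sees by looking first at the local rows and then at the global rows.

For each $g$, assign independent vectors of $K_g^{T_g}\subseteq(\Fq^R)^T$ to as many pairs of $\Pi_g$ as possible.
The number of pairs left over is
\[
o_g=\big(|\Pi_g|-(s_g-f_g)^+|T_g|\big)^+ .
\]
For Type II we have $o_g=0$ and $f_g<s_g$.
For Type I we have $T_g=T$.
In both cases, \eqref{eq:load} gives $o_g\le Dw_g-(f_g-s_g)^+|T|$.
Since $Dw=h'|T|$, we obtain
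\[
\sum_go_g\ \le\ |T|\dim K_* .
\]
So the pairs left over can be assigned independent vectors of $K_*^T$.
Property (i) holds by construction, and property (ii) follows from the directness of the sum.

\end{document}
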